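\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\frg}{\mathfrak{g}}
\newcommand{\frn}{\mathfrak{n}}
\newcommand{\frs}{\mathfrak{s}}
\newcommand{\frsl}{\mathfrak{sl}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\End}{End}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
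\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A new series of simple Lie algebras of characteristic $3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A simple Lie algebra of dimension $3^{n_1+n_2+n_3+1}-2$ over an algebraically closed field of characteristic $3$ is constructed for every triple of positive integers. These algebras are neither classical nor of Cartan type, and they differ from the known exceptional ones. They are filtered deformations of Skryabin's series $X$. All the simple filtered deformations of this series are determined: they are the algebras that Skryabin attached to volume forms, and the new ones.
\end{abstract}

\maketitle

\section{Introduction}

Cunha and Elduque \cite{CE}, building on Kannan's use of tensor categories \cite{Kannan}, have recently obtained several simple Lie superalgebras peculiar to characteristic $3$ from Lie algebras coordinatized by $J$-ternary algebras. The Lie algebra that enters this process need not be classical: Smet \cite{Smet} has applied it to the Frank algebras. Behind these constructions lies the question of which finite-dimensional simple Lie algebras exist in characteristic $3$. In larger characteristic there is a classification (see \cite{Strade}), but here even the list of examples is unsettled.

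The known exceptional examples are the small algebras of Kostrikin and Brown, the series of Frank and Ermolaev, Skryabin's series $X$, $Y$, $Z$ \cite{Skryabin}, and some further prolongations described by Grozman and Leites \cite{GL}. It is conjectured in the revised version of \cite{GL} that these, the classical and Cartan type algebras, and their deformations, exhaust the simple ones. To turn this into a list one must know, in particular, the filtered deformations. The Frank and Ermolaev series and the series $Y$ have only trivial ones \cite{LadF,KL,LadY}, while Ladilova \cite{LadZ} found nontrivial ones for $Z$. For $X$, Skryabin constructed deformations from volume forms. Their dimensions are $3^k-4$, $3^k-3$ and $3^k-1$.

\smallskip

Our purpose is to show that there is a fourth kind, of dimension $3^k-2$, and that there are no more.

\smallskip

The new algebras are easy to write down. Let $\cO(n)$ be the divided power algebra in $x_1,x_2,x_3$ of heights $n=(n_1,n_2,n_3)$, and let $S(n)$ be the corresponding simple special Lie algebra of vector fields $D=\sum D_i\partial_i$. Put $h=x_1^{(3^{n_1}-1)}x_2^{(3^{n_2}-1)}$ and $B=h\partial_3$. Define an anticommutative product on $\cN(n)=S(n)\oplus\cO(n)$ by
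\begin{equation}\label{eq:new}
\begin{aligned}
[D,D']_{\cN}&=[D,D']&&+\ h(D_1D'_2-D_2D'_1),\\
[D,f]_{\cN}&=[D,fB]-B(f)D&&+\ D(f),\\
[f,g]_{\cN}&=\nabla f\times\nabla g&&+\ fB(g)-gB(f),
\end{aligned}
\end{equation}
where the first column lies in $S(n)$ and the second in $\cO(n)$. We will prove the following.
\begin{itemize}
\item $\cN(n)$ is a simple Lie algebra (Theorem \ref{th:simple}). The smallest one has dimension $79$.
\item Every simple filtered deformation of the series $X$ is one of Skryabin's algebras or some $\cN(n)$ (Theorem \ref{th:class}).
\item The algebras $\cN(n)$ with $n_1\le n_2$ are pairwise nonisomorphic, and none is isomorphic to a classical algebra, an algebra of Cartan type, or one of the exceptional algebras above (Theorem \ref{th:new}).
\end{itemize}

The plan of the classification (embed, find an invariant tensor, normalize it) is the one used by Kac \cite{Kac} and Wilson \cite{Wilson} for the Cartan types. The algebra $Y$ and the module on which we let it act come from \cite{Skryabin}. As far as we recall, an embedding of the deformations of $X$ into $Y$ also appears in Ladilova's thesis \cite{LadT}, which we have not been able to consult. That step (Proposition \ref{pr:embed}) is proved here in full, with no claim of priority.

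\smallskip

Section \ref{se:XY} recalls the algebras $X$ and $Y$ and provides some automorphisms. The algebras $\cN(n)$ are realized inside $Y$ in Section \ref{se:N}. Section \ref{se:coh} contains the cohomological computations on which the classification in Section \ref{se:def} rests. The isomorphism questions are settled in Section \ref{se:new}.

\bigskip

\emph{Throughout, $\FF$ is an algebraically closed field of characteristic $3$.}

\section{The Skryabin algebras $X$ and $Y$}\label{se:XY}

In this section we fix the notation and present Skryabin's algebras as algebras of operators.

\subsection{Divided powers}

Let $\cO$ be the completed divided power algebra in three variables. It consists of the formal sums of monomials $x^{(a)}$, with $x^{(a)}x^{(b)}=\binom{a+b}{a}x^{(a+b)}$ and $\partial_ix^{(a)}=x^{(a-\ep_i)}$. Note that $g^3=g(0)^3$ for $g\in\cO$. Let $W=\sum\cO\partial_i$, let $\Omega^k$ be the space of $k$-forms over $\cO$ and $Z^k$ the subspace of closed ones, and let $\omega=dx_1\wedge dx_2\wedge dx_3$. For $1$-forms $\alpha,\alpha'$ define $\alpha\times\alpha'\in W$ by $\iota_{\alpha\times\alpha'}\omega=\alpha\wedge\alpha'$. Any $2$-form is $\beta=\iota_B\omega$ for a unique $B\in W$, and then
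\begin{equation}\label{eq:cross}
\alpha\wedge\beta=\alpha(B)\omega,\qquad \iota_{\alpha\times\alpha'}\beta=\alpha'(B)\alpha-\alpha(B)\alpha'.
\end{equation}

Fix positive integers $n=(n_1,n_2,n_3)$ and write
\[
q_i=3^{n_i},\qquad N=q_1q_2q_3=3^{|n|},\qquad \tau=(q_1-1,q_2-1,q_3-1).
\]
The span $\cO(n)$ of the $x^{(a)}$ with $a\le\tau$ is the common kernel of the derivations $\partial_i^{q_i}$. Let $\cO'(n)$ be the span of those with $a\ne\tau$. The Koszul complex of $\partial_1,\partial_2,\partial_3$ on $\cO$ is exact in positive degrees, and so is that of $\partial_1^{q_1},\partial_2^{q_2},\partial_3^{q_3}$, since these operators just shift the monomials. Both facts will be called the Poincar\'e lemma.

The symbols $W(n)$, $\Omega^k(n)$, $Z^k(n)$ refer to coefficients in $\cO(n)$, and $B^k(n)=d\Omega^{k-1}(n)$. The cohomology of $\Omega(n)$ is the exterior algebra on the classes of
\[
z_i=dx_i^{(q_i)}=x_i^{(q_i-1)}dx_i .
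\]
Hence $\dim Z^1(n)=N+2$, $\dim B^2(n)=2N-2$ and $\dim Z^2(n)=2N+1$. The simple special algebra is $S(n)=\{D\mid\iota_D\omega\in B^2(n)\}$.

\subsection{The algebra $Y$ and its module}

Let $Y=W\oplus\Omega^1$ act on $M=\cO\oplus Z^2$ by
\[
D\cdot f=D(f)-f\dv D,\quad D\cdot\beta=L_D\beta,\quad \alpha\cdot f=d(f\alpha),\quad \alpha\cdot\beta=\alpha(B),
\]
where $\beta=\iota_B\omega$ and $L_D$ is the Lie derivative. This embeds $Y$ in $\End M$.

\begin{proposition}[cf.\ \cite{Skryabin}]
$Y$ is closed under commutators. The bracket on $W$ is the usual one, and
\[
[D,\alpha]=L_D\alpha+(\dv D)\alpha,\qquad [\alpha,\alpha']=\alpha\times\alpha'.
\]
\end{proposition}

\begin{proof}
Vector fields act by Lie derivatives on $f\omega^{-1}$ and on $\beta$. Moreover,
\begin{align*}
D\cdot(\alpha\cdot f)-\alpha\cdot(D\cdot f)&=d\bigl(fL_D\alpha+f(\dv D)\alpha\bigr),\\
D\cdot(\alpha\cdot\beta)-\alpha\cdot(D\cdot\beta)&=(L_D\alpha)(B)-2(\dv D)\alpha(B),\\
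\alpha\cdot(\alpha'\cdot f)-\alpha'\cdot(\alpha\cdot f)&=-2(\alpha\times\alpha')(f)-f\dv(\alpha\times\alpha'),\\
\alpha\cdot(\alpha'\cdot\beta)-\alpha'\cdot(\alpha\cdot\beta)&=d\iota_{\alpha\times\alpha'}\beta .
\end{align*}
It remains to use $-2=1$.
\end{proof}

Give $x^{(a)}\partial_i$ and $x^{(a)}dx_i$ the \emph{degrees} $2|a|-2$ and $2|a|-1$. In $M$, give $x^{(a)}$ and $x^{(a)}dx_i\wedge dx_j$ the degrees $2|a|$ and $2|a|+1$. Then $Y=\prod_{k\ge-2}Y_k$ is a graded algebra and $M=\prod_{k\ge0}M_k$ is a graded module. The grading of $Y$ is refined by the \emph{weights} $a-\ep_i$ of $x^{(a)}\partial_i$ and $a+\ep_i-(\frac12,\frac12,\frac12)$ of $x^{(a)}dx_i$. A subspace $\cK\subseteq Y$ is filtered by $\cK_{(k)}=\cK\cap\prod_{j\ge k}Y_j$, and $\gr\cK$ is the span of the lowest terms of its elements.

Write
\[
T=Y_{-2}=\textstyle\sum\FF\partial_i,\qquad U=Y_{-1}=\sum\FF\,dx_i,\qquad \frn=T\oplus U .
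\]
Then $[U,U]=T$ and
\begin{equation}\label{eq:inv}
Y^T=\frn,\qquad M^T=M_0\oplus M_1,\qquad M^{\frn}=\FF1 .
\end{equation}
The Euler field $e=\sum x_i\partial_i$ lies in $\frsl_3\subseteq S(n)$, and it acts on both $Y_k$ and $M_k$ as the scalar $-k$.

Skryabin's algebras are $Y(n)=W(n)\oplus\Omega^1(n)$ and
\[
X(n)=\{y\in Y(n)\mid y\cdot1=0\}=\{D\in W(n)\mid\dv D=0\}\oplus Z^1(n).
\]
By \cite{Skryabin}, the subspace
\[
\frs=S(n)\oplus d\cO'(n)
\]
is a simple ideal of $X(n)$, of dimension $3N-4\ge77$. It is then an ideal of codimension $8$ in $X(n)+\FF x_1\partial_1$. Its centralizer in $Y$ is zero, because $\frs$ contains $T$ and $e$.

\begin{lemma}\label{le:soc}
Call a subalgebra $\cK\subseteq Y$ \emph{admissible} if $\frs\subseteq\gr\cK\subseteq X(n)+\FF x_1\partial_1$. Every nonzero ideal of an admissible $\cK$ is admissible, and $\cK$ has a unique minimal ideal $\soc\cK$, which is simple. If $\cK\subseteq\cK'$ are both admissible, then $\soc\cK=\soc\cK'$.
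\end{lemma}

\begin{proof}
For a nonzero ideal $I$ we have $0\ne[\frs,\gr I]\subseteq\frs\cap\gr I$, so $\frs\subseteq\gr I$. Thus $I$ is nonabelian and has codimension at most $8$. Any two such ideals meet, so there is a unique minimal one, $I$, and $I=[I,I]$. Since $77>8^2$, the action of $\cK$ on $\cK'/\cK$ is not faithful. Hence $[\cK',I]\subseteq\cK$, and $[\cK',I]=[\cK',[I,I]]\subseteq I$. This gives $I=\soc\cK'$. Applying this to the pair $I\subseteq\cK$ shows that $I$ is simple.
\end{proof}

For $m=f+\beta\in M$ with $f(0)=1$, put
\[
\Ann(m)=\{y\in Y(n)\mid y\cdot m=0\},\qquad \cK(m)=\{y\in Y(n)\mid y\cdot m\in\FF m\}.
\]
Looking at lowest terms gives $\gr\Ann(m)\subseteq X(n)$ and $\gr\cK(m)\subseteq X(n)+\FF x_1\partial_1$.

\begin{example}\label{ex:vol}
Let $f\in\cO$ satisfy $f(0)=1$ and $f^{-1}df\in\Omega^1(n)$. Then
\[
\Ann(f)=\{D\in W(n)\mid L_D(f^{-1}\omega)=0\}\oplus\{\alpha\in\Omega^1(n)\mid d(f\alpha)=0\}
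\]
is the algebra attached by Skryabin to the volume form $f^{-1}\omega$. Its simple ideal has dimension $3N-4$, $3N-3$ or $3N-1$ (see \cite{Skryabin} or \cite[\S3.3]{BMP}).
\end{example}

\subsection{Automorphisms}

A \emph{substitution} is a continuous automorphism $\theta\colon x^{(a)}\mapsto\prod u_i^{(a_i)}$ of $\cO$, where $u_i(0)=0$ and the Jacobian $J$ satisfies $J(0)=1$. Let it act on $M$ by $f+\beta\mapsto J^{-1}\theta(f)+\theta(\beta)$. As $J^3=1$, conjugation by this map preserves $Y$: it sends $D+\alpha$ to $\theta D\theta^{-1}+J\theta(\alpha)$. We also need automorphisms that mix vector fields and forms.

\begin{lemma}\label{le:exp}
Let $\gamma=g\,dx_i$ with $g(0)=0$. Then $\gamma^3=0$ on $M$, and conjugation by $E_\gamma=1+\gamma+\frac12\gamma^2$ preserves $Y$. It preserves $Y(n)$ if $g\in\cO(n)$.
\end{lemma}

\begin{proof}
Take $i=1$. Define $\beta_1$ and $\{u,\alpha\}$ by $dx_1\wedge\beta=\beta_1\omega$ and $dx_1\wedge du\wedge\alpha=\{u,\alpha\}\omega$. Then
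\[
\gamma f=d(gf)\wedge dx_1,\quad\gamma^2f=0,\quad\gamma\beta=g\beta_1,\quad\gamma^2\beta=d(g^2\beta_1)\wedge dx_1,
\]
so $\gamma^3=0$. For $y\in Y$ we get
\[
E_\gamma yE_\gamma^{-1}=y+[\gamma,y]+\tfrac12[\gamma,[\gamma,y]]+\tfrac12R+\tfrac14\gamma R,\qquad R=\gamma y\gamma^2-\gamma^2y\gamma .
\]
We compute $R$ using $g^3=0$. If $y=\alpha$ is a form, then $Rf=0$ and
\[
R\beta=(-2-1)\,d\bigl(g^2\beta_1\{g,\alpha\}\bigr)\wedge dx_1=0 .
\]
If $y=D$ is a vector field, put $w=-g^2\{g,dD(x_1)\}$. Then $Rf=d(wf)\wedge dx_1$ and $R\beta=w\beta_1$. So $R$ is the element $w\,dx_1$ of $Y$, and $\gamma R=0$ because $gw=0$.
\end{proof}

In particular, for each $y\in Y_d$ with $d>0$ there is an operator $1+y+(\text{degree}>d)$ on $M$ that normalizes $Y$. If $d$ is even, take the substitution $x_i\mapsto x_i+y(x_i)$. If $d$ is odd, take a product of three operators $E_\gamma$.

\section{Simple Lie algebras from closed $2$-forms}\label{se:N}

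Example \ref{ex:vol} uses only the first summand of $M$. The new algebras come from the second one. Let $\beta=z_1\wedge z_2$, which is closed but not exact in $\Omega(n)$. Its vector field is the field $B=h\partial_3$ of the Introduction.

\begin{theorem}\label{th:simple}
With the product \eqref{eq:new}, $\cN(n)$ is a simple Lie algebra of dimension $3N-2$. The linear map given by
\[
\Phi(D)=D-\iota_D\beta,\qquad\Phi(f)=fB+df
\]
identifies it with $\soc\Ann(1+\beta)$, and
\begin{equation}\label{eq:grN}
\gr\cN(n)=\frs\oplus\FF B\oplus\FF\,dx^{(\tau)}.
\end{equation}
\end{theorem}

\begin{proof}
The three vector fields in \eqref{eq:new} correspond to the $2$-forms $d\iota_D\iota_{D'}\omega$, $d\iota_D(f\beta)$ and $d(f\,dg)$, so they do lie in $S(n)$. The map $\Phi$ is injective: $\Phi(D+f)=0$ forces $D=-fB$ and $df=0$, while $B\notin S(n)$.

From $\iota_B\beta=0$ and $d\beta=0$ we get $\iota_D\beta\wedge\beta=0$ and $L_{fB}\beta=0$. It follows that $\Phi(D)$ and $\Phi(f)$ annihilate $1+\beta$. Contracting the identities $\iota_D\beta\wedge\beta=0$ and $df\wedge\beta=B(f)\omega$ gives
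\[
\iota_D\beta\times\iota_{D'}\beta=\beta(D,D')B,\qquad\iota_D\beta\times df=B(f)D-D(f)B .
\]
Using these, Cartan's formulas and \eqref{eq:cross}, we obtain
\begin{align*}
[\Phi D,\Phi D']&=[D,D']+\beta(D,D')B-\iota_{[D,D']}\beta+d\bigl(\beta(D,D')\bigr),\\
[\Phi D,\Phi f]&=[D,fB]-B(f)D+D(f)B+dD(f)-\iota_{[D,fB]}\beta+B(f)\iota_D\beta,\\
[\Phi f,\Phi g]&=df\times dg+uB+du-\iota_{df\times dg}\beta,
\end{align*}
where $u=fB(g)-gB(f)$. These are the images of \eqref{eq:new}. Hence $\cN(n)$ is a Lie algebra, and we identify it with its image.

For homogeneous $D$ and nonconstant homogeneous $f$, the lowest terms of $\Phi D$ and $\Phi f$ are $D$ and $df$. So $\cN(n)$ is admissible, and then so is its derived algebra. The latter contains
\[
[\partial_3,x_3]_{\cN}=1\qquad\text{and}\qquad[\partial_1,x_3^{(q_3-1)}\partial_2]_{\cN}=x^{(\tau)},
\]
whose images $B$ and $dx^{(\tau)}$ are independent modulo $\frs$. By dimensions, $\cN(n)$ is perfect and \eqref{eq:grN} holds. The quotient by $\soc\cN(n)$ is perfect of dimension at most $2$, so it is zero. Lemma \ref{le:soc} completes the proof.
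\end{proof}

\section{Some cohomology groups}\label{se:coh}

In this section $\frg$ is a graded subalgebra with $\frs\subseteq\frg\subseteq X(n)$. A subscript $d$ refers to homogeneous cochains of degree $d$. As $e\in\frg$ acts trivially on cohomology,
\begin{equation}\label{eq:euler}
H^*(\frg,Y)_d=0=H^*(\frg,M)_d\qquad\text{if }3\nmid d.
\end{equation}

\begin{lemma}\label{le:coh}
We have $H^1(\frg,Y)_d=0$ for $d\ge0$, and $H^2(\frg,Y)_d=0=H^1(\frg,M)_d$ for $d>0$.
\end{lemma}

\begin{proof}
We may assume that $3\mid d$. We first prove the same vanishing for $\frn$.

By the Poincar\'e lemma and the Hochschild--Serre spectral sequence, $H^k(\frn,Y)=H^k(\frn/T,\frn)$. This is a subquotient of $\Lambda^kU^*\otimes\frn$, so it lives in degrees $k-1$ and $k-2$. A $1$-cocycle of degree $0$ is a map $A\in\End U$ with $Au\times v+u\times Av=0$ for all $u,v$, that is, with $A^t=(\tr A)1$. Taking traces gives $\tr A=0$, and so $A=0$. This deals with $Y$.

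Let $c\colon\frn\to M$ be a cocycle of degree $d\ge3$. By the Poincar\'e lemma, $c(\partial_i)=\partial_i\sigma$ for a function or a $2$-form $\sigma$ of degree $d$. We claim that $\sigma\in M$. If $\sigma$ is a $2$-form, then $d\sigma$ is constant, so only the case $d=3$ needs an argument. Write $\sigma=\iota_V\omega$ with $V=\sum V_i\partial_i$. The relation $[\partial_j,dx_i]=0$ gives $c(dx_i)=V_i$. Then $[dx_1,dx_2]=\partial_3$ gives
\[
\partial_3\sigma=d(V_2dx_1-V_1dx_2)=d\iota_{\partial_3}\sigma .
\]
So $\iota_{\partial_3}d\sigma=0$, which proves the claim. After subtracting the coboundary of $\sigma$ we have $c(T)=0$. Then $c(U)\subseteq M^T\cap M_{d-1}=0$.

We now pass to $\frg$. In both statements about $H^1$ we may assume that the cocycle $c$ vanishes on $\frn$. By induction on $i\ge0$, the space $c(\frg_i)$ is annihilated by $T$, so it is zero by \eqref{eq:inv}.

Let $c$ be a $2$-cocycle with values in $Y$, of degree $d\ge3$. We may assume $c(\frn,\frn)=0$. Suppose that $c(\frn,\frg_j)=0$ for all $j<i$, where $i\ge0$. For $a\in\frg_i$, the map $c(\,\cdot\,,a)$ is a $1$-cocycle on $\frn$ of positive degree. So $c(u,a)=[u,b(a)]$ for a linear map $b\colon\frg_i\to Y_{i+d}$. Extend $b$ by zero and subtract its coboundary. Continuing in this way we reach $c(\frn,\frg)=0$. Then $c$ is $\frn$-invariant, and \eqref{eq:inv} gives $c(\frg_i,\frg_j)=0$ by induction on $i+j$.
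\end{proof}

\begin{lemma}\label{le:der}
Every derivation $\frg\to Y$ is a linear combination of an inner one and the maps $(\ad\partial_j)^{3^s}$, $1\le s<n_j$.
\end{lemma}

\begin{proof}
A derivation that vanishes on the ideal $\frs$ takes values in its centralizer, which is zero. So we may take $\frg=\frs$. By \eqref{eq:euler} and Lemma \ref{le:coh}, it suffices to treat a derivation $\varphi\ne0$ that has a definite weight and degree at most $-3$. It vanishes on $\frn\oplus\frsl_3$, so it commutes with the action of this subalgebra.

Let $\mu(df)\in\frn$ be the constant term of $\varphi(df)$. Since $d\cO'(n)$ generates $\frs$ and $\varphi$ commutes with the $\partial_i$, the $\frsl_3$-homomorphism $\mu$ is nonzero. Its image is $T$ or $U$. By weights, $\mu$ is nonzero on exactly three of the elements $dx^{(a)}$.

Suppose that the image is $T$. Then $\mu(dx^{(b-\ep_j)})=c_j\partial_j$ for some $b$ and nonzero scalars $c_j$. Equivariance under $x_i\partial_j$ gives $b_ic_j=-c_i$ for $i\ne j$. So the $c_j$ are equal and each $b_i\equiv-1\pmod3$. Now $dx^{(b-\ep_1)}$ is a nonzero multiple of
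\[
[x_3(x_2\partial_2-x_1\partial_1),\,dx^{(b-\ep_1-\ep_3)}].
\]
Both entries lie in $\frs$ and have smaller degree than $dx^{(b-\ep_1)}$, which is sent to $Y_{-2}$. So $\varphi$ annihilates both, a contradiction.

Hence $\mu(dx^{(b+\ep_j)})=c_jdx_j$ with $b\ge0$, $b\ne0$ and $c_j\ne0$. This time $(b_i+1)c_i=c_j$ for $i\ne j$. So $b\equiv0\pmod3$, and after scaling all $c_j=1$. It follows that $\varphi(df)=d(\partial^bf)$. Put $\{f,g\}=\partial_1f\,\partial_2g-\partial_2f\,\partial_1g$. As $[[df,dg],dx_3]=d\{f,g\}$, the function
\[
\partial^b\{f,g\}-\{\partial^bf,g\}-\{f,\partial^bg\}
\]
is constant for all $f,g\in\cO'(n)$. If $b$ is not of the form $3^s\ep_j$, Lucas' theorem provides $b'\ne0,b$ with $\binom b{b'}\ne0$ in $\FF$, and every such $b'$ is divisible by $3$. The monomials $f=x^{(b'+2\ep_1)}$ and $g=x^{(b-b'+\ep_2)}$ lie in $\cO'(n)$, because $b_i\le q_i-3$. For them the function above is $\binom b{b'}x_1$, which is not constant. Therefore $b=3^s\ep_j$ with $1\le s<n_j$, and $\varphi=(\ad\partial_j)^{3^s}$.
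\end{proof}

\section{From filtered deformations to invariant forms}\label{se:def}

We now show that Example \ref{ex:vol} and Theorem \ref{th:simple} account for all the simple deformations.

\begin{definition}
A \emph{filtered deformation of type $X(n)$} is a Lie algebra $\cL$ with a finite filtration $\cL=\cL_{(-2)}\supseteq\cL_{(-1)}\supseteq\cdots\supseteq0$ whose associated graded algebra is a graded subalgebra $\frg$ with $\frs\subseteq\frg\subseteq X(n)$.
\end{definition}

\begin{proposition}\label{pr:embed}
Every filtered deformation $\cL$ of type $X(n)$ has a filtered embedding in $Y(n)$ that induces the identity on $\frg$. Its invariants in $M$ then form a line, spanned by an element $m=f+\beta$ with $f(0)=1$.
\end{proposition}

\begin{proof}
Choose a filtered linear map $\rho\colon\cL\to Y$ inducing the inclusion of $\frg$. If $\rho[a,b]-[\rho a,\rho b]$ raises the filtration by $d\ge1$, its lowest term is a $2$-cocycle of degree $d$. By Lemma \ref{le:coh} it can be removed by changing $\rho$ in degree $d$. In the limit $\rho$ is an embedding of Lie algebras.

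Put $\pi_i=(\ad\partial_i)^{q_i}$, so that $Y(n)=\bigcap\ker\pi_i$. Say that $\rho$ has \emph{level} $d$ if $\pi_i\rho(\cL_{(k)})\subseteq Y_{(k+d-2q_i)}$ for all $i,k$. It has level $1$ because $\frg\subseteq Y(n)$. Suppose that it has level $d$. Then $\pi_i\rho$ induces a derivation $\varphi_i\colon\frg\to Y$ of degree $d-2q_i$. By Lemma \ref{le:der},
\[
\varphi_i=\ad y_i+\sum_jc_{ij}(\ad\partial_j)^{3^s},
\]
where the sum is present only if $2q_i-d=2\cdot3^s$ for some $s\ge1$. In that case $r=q_i/3^s\ge3$.

We first remove the $c_{ij}$. Let $\theta$ be the automorphism of $Y$ whose inverse is given by the substitution $x_j\mapsto x_j-\lambda x_i^{(r)}$. It is the identity on $\gr Y$. Its inverse fixes $\partial_k$ for $k\ne i$ and sends $\partial_i$ to $D=\partial_i+\lambda x_i^{(r-1)}\partial_j$. (For $j=i$ use $(x_i^{(r-1)})^2=0$.) Since $r$ is a power of $3$, any operators $P,Q$ satisfy $\sum_{a+b=r-1}P^aQP^b=(\ad P)^{r-1}Q$. Hence
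\[
(\ad D)^r=(\ad\partial_i)^r+\lambda\ad\partial_j+(\text{degree}>-2).
\]
As $(\ad\partial_i)^r$ commutes with $\ad D$, it follows that
\[
(\ad D)^{q_i}=\pi_i+\lambda^{3^s}(\ad\partial_j)^{3^s}+(\text{degree}>-2\cdot3^s).
\]
So $\theta\rho$ still has level $d$, and the only change in the $\varphi_k$ is that $\lambda^{3^s}$ is added to $c_{ij}$. We may thus assume that all $c_{ij}$ vanish.

From $\pi_k\pi_i=\pi_i\pi_k$ we get $\pi_k\varphi_i=\pi_i\varphi_k$, and so $\pi_ky_i=\pi_iy_k$. By the Poincar\'e lemma there is $y\in Y_d$ with $\pi_iy=y_i$ for all $i$. Composing $\rho$ with an automorphism $1-\ad y+(\text{degree}>d)$ raises the level to $d+1$. The automorphisms $\theta$ occur only for $d<2\max q_i$, so the process converges. The limit embeds $\cL$ in $Y(n)$.

Finally, start with $m=1$. If $\cL_{(k)}\cdot m\subseteq M_{(k+d)}$ for all $k$, as is the case for $d=1$, then $a\mapsto a\cdot m$ induces a $1$-cocycle $\frg\to M$ of degree $d$. By Lemma \ref{le:coh} it can be removed by adding to $m$ an element of $M_d$. In the limit $\cL\cdot m=0$. The lowest term of any invariant lies in $M^{\frn}=\FF1$, so the invariants form a line.
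\end{proof}

\begin{theorem}\label{th:class}
A simple filtered deformation of type $X(n)$ is isomorphic either to one of Skryabin's algebras $\soc\Ann(f)$ of Example \ref{ex:vol}, or to $\cN(n')$ for a permutation $n'$ of $n$.
\end{theorem}

\begin{proof}
Take $\cL\subseteq Y(n)$ and $m=f+\beta$ as in Proposition \ref{pr:embed}. Then $\cL=\soc\Ann(m)$ by Lemma \ref{le:soc}, so it suffices to normalize $m$.

The operators $\partial_i^{q_i}$ on $M$ commute with $Y(n)$, so $\partial_i^{q_i}m=\lambda_im$ for some scalars $\lambda_i$. The corresponding joint eigenspace in the de Rham complex is the subcomplex $f\Omega(n)$. Thus $f^{-1}df\in\Omega^1(n)$ and $\beta\in f\Omega^2(n)$. By Cartan's formula $\partial_i$ acts as zero on the cohomology of $f\Omega(n)$. So this complex is exact if some $\lambda_i\ne0$. This leaves two cases.

\smallskip

\noindent\emph{Case 1: $\beta=d(f\alpha)$ with $\alpha\in\Omega^1(n)$.} Subtracting $f^{-1}d(fu)$ for a linear function $u$, we may assume $\alpha(0)=0$. Write $-\alpha=\gamma_1+\gamma_2+\gamma_3$ with $\gamma_i\in\cO(n)dx_i$, and replace $m$ by $E_{\gamma_1}E_{\gamma_2}E_{\gamma_3}m$. This is $m-\alpha\cdot m$ plus terms $\gamma_i\cdot m'$, where the function component of $m'$ lies in $f\cO(n)$ and has no constant term. Hence the new $2$-form is $\sum d(fu_i\gamma_i)$ with $u_i\in\cO(n)$ and $u_i(0)=0$. The new function is $f$ times a unit of $\cO(n)$. We are again in Case 1, with a form $\alpha$ that vanishes to higher order. After finitely many steps $\beta=0$.

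\smallskip

\noindent\emph{Case 2: $f\in\cO(n)$ and $\beta\in Z^2(n)\setminus B^2(n)$.} The class $[\beta]$ is a nonzero element of the exterior square of $H=\sum\FF[z_i]$, so it determines a plane in $H$. For $i\ne j$ with $q_i\le q_j$, consider the substitution $x_i\mapsto x_i+cx_j^{(q_j/q_i)}$. Since $(x^{(r)})^{(l)}=x^{(rl)}$ when $r$ is a power of $3$, it preserves $\cO(n)$ and sends $[z_i]$ to $[z_i]+c^{q_i}[z_j]$. The resulting group of transformations of $H$ contains a full unitriangular group, so it moves our plane to a coordinate plane. After a monomial substitution of determinant $1$, which permutes $n$, we have $[\beta]=[\beta_0]$ with $\beta_0=z_1\wedge z_2$.

Now $m=1+\beta_0+v$, where $v\in\cO(n)\oplus B^2(n)$ has only terms of positive degree. We remove these in order of increasing degree.

A term $d\gamma$, with $\gamma\in\Omega^1(n)$ homogeneous, equals $\gamma\cdot1$. It is removed by the operators of Lemma \ref{le:exp}. These do not change $[\beta]$, since the $2$-forms $\alpha\cdot g$ are exact.

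For a term $cx^{(a)}$ with $a\ne0,\tau$, choose $i$ such that $a_i<\tau_i$ and $u=cx^{(a+\ep_i)}$ involves at least two variables. Then $u^{(l)}=0$ for $l\ge3$. So the substitution $x_i\mapsto x_i+u$ preserves $\cO(n)$ and the classes $[z_j]$. It removes the term because $(u\partial_i)\cdot1=-cx^{(a)}$.

All other changes made by these steps occur in higher degree. We are left with $v=cx^{(\tau)}$, which has the highest degree in $\cO(n)\oplus B^2(n)$. Since $z_3\cdot1=0=z_3\cdot x^{(\tau)}$ and $z_3\cdot\beta_0=x^{(\tau)}$, we get $E_{-cz_3}m=1+\beta_0$. Theorem \ref{th:simple} now applies.
\end{proof}

\section{Comparison with the known simple Lie algebras}\label{se:new}

Two invariants will be used: the derivation algebra, and the filtration, which turns out to be intrinsic.

\subsection{Derivations}

\begin{proposition}\label{pr:der}
Let $\cL$ be a simple filtered deformation of type $X(n)$, with invariant $m$. Then $\dim\Der\cL=\dim\cK(m)+|n|-3$. In particular, $\dim\Out\cN(n)=|n|+1$.
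\end{proposition}

\begin{proof}
Choose $D_j\in\cL$ with lowest term $\partial_j$. Applying Lemma \ref{le:der} to successive lowest terms, we can write any derivation of $\cL$ as
\[
\ad y+\sum_j\sum_{1\le s<n_j}c_{js}(\ad D_j)^{3^s},
\]
where $y\in Y$ normalizes $\cL$. This expression is unique. Indeed, the maps $(\ad\partial_j)^{3^s}$ are linearly independent on $\frs$ and have degree less than $-2$, and the centralizer of $\cL$ is zero.

If $y$ normalizes $\cL$, then each $\pi_iy$ centralizes $\cL$, so $y\in Y(n)$. Also $y\cdot m$ is an invariant, so $y\in\cK(m)$. Conversely, $\cL$ is an ideal of $\cK(m)$ by Lemma \ref{le:soc}. This proves the formula.

Let $m=1+\beta$ with $\beta=z_1\wedge z_2$. The $2$-form component of $y\cdot m$ is exact for every $y\in Y(n)$, so $\cK(m)=\Ann(m)$. With $\zeta=\alpha+\iota_D\beta$, the condition $(D+\alpha)\cdot m=0$ reads
\[
d\zeta=0,\qquad d\iota_D\omega=\zeta\wedge\beta .
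\]
The $\zeta\in Z^1(n)$ with $\zeta\wedge\beta$ exact form a hyperplane. Hence $\dim\cK(m)=(N+1)+(2N+1)$, and $\dim\Out\cN(n)=4+|n|-3$.
\end{proof}

\begin{remark}
For $\cL=\frs$ the formula gives $\dim\Out\frs=|n|+5$. The table in \cite[\S3.3]{BMP} has $|n|+1$ here, which is too small: $X(n)+\FF x_1\partial_1$ alone provides eight outer derivations. That entry is not used below.
\end{remark}

\subsection{The filtration}

Note that $\FF\,dx^{(\tau)}$ is the component of highest degree of $X(n)$.

\begin{lemma}\label{le:rank}
If $y\in X(n)$ is homogeneous and $\dim[y,\frs]\le6$, then $y\in\FF\,dx^{(\tau)}$.
\end{lemma}

\begin{proof}
Replacing $y$ by its lexicographically highest weight component does not increase the rank. So it suffices to take a weight vector $y\notin\FF\,dx^{(\tau)}$ and to list seven elements of $\frs$, of distinct weights, that do not commute with it. We permute the variables freely.

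Let $y=dx^{(a)}$.
\begin{itemize}
\item If $a_2=a_3=0$, take $d(x_2^{(r)}x_3^{(s)})$ with $r,s\le2$ not both zero.
\item If $a_1,a_2>0=a_3$, take $dx_3$ and $x_3^{(s)}\partial_i$ with $i=1,2$ and $0\le s\le2$.
\item If all $a_i>0$, take the $\partial_i$, the $dx_i$, and one $x_j^{(\tau_j-a_j)}\partial_k$ with $a_j<\tau_j$ and $k\ne j$.
\end{itemize}

Let $y=x^{(a)}\partial_1$ with $a_1=0$. Take $dx_1^{(2)}$ and $x_1^{(r)}\partial_j$ with $r=1,2$ and $j=2,3$. For each $j=2,3$, add $\partial_j$ if $a_j>0$, and $d(x_1^{(2)}x_j)$ if $a_j=0$.

There remains $y=\sum c_ix^{(a+\ep_i)}\partial_i$ with $a\ge0$ and $\sum c_i=0$. We may assume $c_1c_2\ne0$. Take $\partial_1,\partial_2,dx_1,dx_2$. If $a_3=0$ and $c_3=0$, add $x_1\partial_3$, $x_2\partial_3$ and $d(x_1x_3)$. Otherwise add $\partial_3$. We are then done unless five of the $x_i\partial_j$ ($i\ne j$) commute with $y$, in which case all six do. The coefficient of $\partial_j$ in $[x_i\partial_j,y]$ then gives $c_i=(a_i+1)c_j$, so all the $c_i$ and $a_i+1$ are nonzero in $\FF$. The coefficient of $\partial_k$, $k\ne i,j$, gives $a_j=0$. Thus $y$ is a multiple of $e$, and we add $dx_3$ and $dx_1^{(2)}$.
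\end{proof}

\begin{proposition}\label{pr:filt}
Let $\cN=\cN(n)$.
\begin{enumerate}
\item Every isomorphism $\cN\to\cN(n')$ preserves the filtrations.
\item The automorphism group of $\cN$ contains no torus of dimension $3$.
\item $\cN$ has no proper subalgebra of codimension at most $3$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The element $c=dx^{(\tau)}$ spans the last nonzero term of the filtration. It commutes with $\cN_{(1)}$, and hence with $\cN_{(0)}$, as $\frsl_3$ is perfect. Moreover $\ad c$ is injective on $\frn$. So the centralizer of $c$ is $\cN_{(0)}$, of codimension $6$. By Lemma \ref{le:rank}, applied to lowest terms, $\FF c$ is the set of all $y\in\cN$ with $\dim[y,\cN]\le6$. Thus $\cN_{(0)}$ is intrinsic.

The $\cN_{(0)}$-module $\cN/\cN_{(0)}$ has composition factors $U$ and $T$. It does not split, since $\cN_{(1)}$ acts nontrivially on it. So $\cN_{(-1)}/\cN_{(0)}$ is its only proper nonzero submodule. Finally, \eqref{eq:inv} gives $\cN_{(k+1)}=\{y\in\cN_{(k)}\mid[y,\cN_{(-1)}]\subseteq\cN_{(k)}\}$ for $k\ge0$.

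(2) By (1) and \eqref{eq:inv}, a torus of automorphisms acts faithfully on $U$. If its dimension is $3$, it induces all scalars on $U$. An automorphism that induces the scalar $t^{-1}$ on $U$ acts on $\gr_k\cN$ as $t^k$. For $t$ of sufficiently large order, its eigenspaces give an isomorphism $\cN\cong\gr\cN$. But $\gr\cN$ is not simple, by \eqref{eq:grN}.

(3) Let $\int$ take the coefficient of $x^{(\tau)}\omega$ in a $3$-form. Define a symmetric bilinear form on $\frs$ by making $S(n)$ orthogonal to $d\cO'(n)$ and setting
\[
(D,D')=\int\eta\wedge\iota_{D'}\omega\quad\text{if }\iota_D\omega=d\eta,\qquad(df,dg)=-\int fg\,\omega .
\]
It is well defined and nondegenerate, because $\int$ pairs $\Omega^k(n)$ perfectly with $\Omega^{3-k}(n)$ and vanishes on exact forms. It is invariant, because $([D,D'],D'')=\int\iota_D\iota_{D'}\omega\wedge\iota_{D''}\omega$ is alternating and $([df,dg],D)=\int fD(g)\omega=([D,df],dg)$.

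Let $\cK\subseteq\cN$ be a subalgebra of codimension at most $3$. Suppose that $\mathfrak k=\frs\cap\gr\cK$ is not all of $\frs$, and take a homogeneous $y\ne0$ in $\frs$ orthogonal to it. The alternating form $(y,[a,b])$ vanishes on $\mathfrak k$, so its rank $\dim[y,\frs]$ is at most $6$. This contradicts Lemma \ref{le:rank}, as $dx^{(\tau)}\notin\frs$. Hence $\cK$ is admissible, and $\cK=\cN$ by Lemma \ref{le:soc}.
\end{proof}

\subsection{The new series}

\begin{theorem}\label{th:new}
We have $\cN(n)\cong\cN(n')$ if and only if $n'=(n_1,n_2,n_3)$ or $(n_2,n_1,n_3)$. Moreover, $\cN(n)$ is not isomorphic to any of the following simple algebras:
\begin{enumerate}
\item the classical algebras, the graded Skryabin algebras, and the algebras $\mathfrak{by}^{(1)}$ and $\mathfrak{sby}^{(1)}$ of \cite{GL};
\item the Kostrikin and Brown algebras and their deformations;
\item the Frank and Ermolaev algebras, and the other algebras of vector fields in at most three variables;
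\item the algebras of Example \ref{ex:vol};
\item the algebras of Cartan type, graded or not;
\item the filtered deformations of the series $Y$ and $Z$.
\end{enumerate}
\end{theorem}

\begin{proof}
The substitution $x_1\mapsto x_2$, $x_2\mapsto-x_1$ gives the stated isomorphism. Conversely, $\cN(n)$ determines the graded algebra \eqref{eq:grN}, by Proposition \ref{pr:filt}, and hence its minimal ideal $\frs$. The dimensions of the odd components of $\frs$ determine the Hilbert series $\prod(1-t^{q_i})/(1-t)$ of $\cO(n)$, and so the $q_i$ up to order. The degree of $B$ determines $q_1+q_2$.

Put $k=|n|+1\ge4$, so that $\dim\cN(n)=3^k-2$ and $\dim\Out\cN(n)=k$.

The classical algebras of dimension at least $79$ have rank at least $3$, and the diagonal torus of $\mathrm{GL}_3$ acts on the other algebras in (1) with finite kernel. So (1) follows from Proposition \ref{pr:filt}(2). The algebras in (2) have dimension at most $29$. Those in (3) have a proper subalgebra of codimension at most $3$, and those in (4) have the wrong dimension.

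For (5) we use the description in \cite[Chapters 4 and 6]{Strade}. The dimension of a simple algebra of Cartan type is even or divisible by $3$, with one exception. The exception consists of the algebras $H(2r;\nu;\varpi)^{(2)}$ of dimension $3^{|\nu|}-2$, where $\varpi$ is a symplectic form with coefficients in $\cO(2r;\nu)$. So consider one of these, with $|\nu|=k$. The algebra $H(2r;\nu;\varpi)$ of all fields annihilating $\varpi$ is isomorphic, as a vector space, to the space of closed $1$-forms, of dimension $3^k-1+2r$. It acts faithfully on its simple ideal and lowers the standard filtration by at most $1$. As in Proposition \ref{pr:der}, the $3^s$-th powers of lifts of the $\partial_j$, with $1\le s<\nu_j$, give $k-2r$ further independent derivations. Hence $\dim\Out\ge k+1$.

In (6), the series $Y$ has even dimension. Skryabin's algebra $Z(\nu)$ has dimension $3^{|\nu|+2}+1$, and its simple derived algebra $Z'(\nu)$ has dimension $3^{|\nu|+2}-2$. Let $\cL$ satisfy $Z'(\nu)\subseteq\gr\cL\subseteq Z(\nu)$ and $\dim\cL=3^k-2$. Then $\gr\cL=Z'(\nu)$ and $|\nu|=k-2$. By Kuznetsov and Mulyar \cite{KM} (see also \cite[\S3.3]{BMP}), $\Der Z'(\nu)$ is the sum of $Z(\nu)$ and the $p$-closure of $W(\nu)$, so $\dim\Out Z'(\nu)=|\nu|$. Since $\dim\Der\cL\le\dim\Der\gr\cL$, we get $\dim\Out\cL\le k-2$.
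\end{proof}

Thus for each $k\ge4$ the construction gives $\lfloor(k-2)^2/4\rfloor$ nonisomorphic simple Lie algebras of dimension $3^k-2$, all defined over the prime field. The table below gathers the simple filtered deformations of type $X(n)$. Its first three columns are Skryabin's algebras, with the normal forms of the volume form \cite{Skryabin}, and the last is the new series.
\[
\begin{array}{c|cccc}
\text{invariant}&\omega&(1+x^{(\tau)})\omega&\exp(x_i)\,\omega&1+z_i\wedge z_j\\[2pt]
\hline
\text{dimension}\rule{0pt}{12pt}&3^{|n|+1}-4&3^{|n|+1}-3&3^{|n|+1}-1&3^{|n|+1}-2
\end{array}
\]

\begin{thebibliography}{99}

\bibitem{BMP} D.~Burde, W.~Moens and P.~P\'aez-Guill\'an, \emph{Counterexamples to the Zassenhaus conjecture on simple modular Lie algebras}, arXiv:2209.14822.

\bibitem{CE} I.~Cunha and A.~Elduque, \emph{$J$-ternary algebras, structurable algebras, and Lie superalgebras}, arXiv preprint, 2025.

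\bibitem{GL} P.~Grozman and D.~Leites, \emph{Structures of $G(2)$ type and nonintegrable distributions in characteristic $p$}, Lett. Math. Phys. \textbf{74} (2005), 229--262; revised version, arXiv:math/0509400.

\bibitem{Kac} V.~G.~Kac, \emph{Description of filtered Lie algebras with which graded Lie algebras of Cartan type are associated}, Math. USSR-Izv. \textbf{8} (1974), 801--835.

\bibitem{Kannan} A.~S.~Kannan, \emph{New constructions of exceptional simple Lie superalgebras with integer Cartan matrix in characteristics $3$ and $5$ via tensor categories}, Transform. Groups \textbf{29} (2024).

\bibitem{KL} M.~I.~Kuznetsov and A.~A.~Ladilova, \emph{Filtered deformations of Lie algebras of the series $R$}, Math. Notes \textbf{91} (2012), 378--383.

\bibitem{KM} M.~I.~Kuznetsov and O.~A.~Mulyar, \emph{Automorphisms of exceptional simple Lie algebras}, Comm. Algebra \textbf{29} (2001), 3919--3934.

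\bibitem{LadF} A.~A.~Ladilova, \emph{Filtered deformations of the Frank algebras}, Russian Math. (Iz. VUZ) \textbf{53} (2009), no.~8, 43--45.

\bibitem{LadY} A.~A.~Ladilova, \emph{Filtered deformations of Lie algebras of series $Y$}, J. Math. Sci. \textbf{164} (2010), 91--94.

\bibitem{LadT} A.~A.~Ladilova, \emph{Deformations of exceptional simple Lie algebras}, Ph.D. thesis (in Russian).

\bibitem{LadZ} A.~A.~Ladilova, \emph{On the existence of deformations of Lie algebras of $Z$ series}, Russian Math. (Iz. VUZ) \textbf{59} (2015), no.~4, 20--27.

\bibitem{Skryabin} S.~M.~Skryabin, \emph{New series of simple Lie algebras of characteristic $3$}, Russian Acad. Sci. Sb. Math. \textbf{76} (1993), 389--406.

\bibitem{Smet} M.~Smet, \emph{Semisimplifying Frank Lie algebras}, arXiv:2602.15577.

\bibitem{Strade} H.~Strade, \emph{Simple Lie algebras over fields of positive characteristic. I. Structure theory}, de Gruyter, Berlin, 2004.

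\bibitem{Wilson} R.~L.~Wilson, \emph{A structural characterization of the simple Lie algebras of generalized Cartan type over fields of prime characteristic}, J. Algebra \textbf{40} (1976), 418--465.

\end{thebibliography}

\end{document}
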